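# Superconformal S-matrices and ghosts on 4d worldvolumes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We evaluate the 4-point amplitude of the superconformal 4d worldvolume in closed form, for any number $\mathcal N$ of supersymmetries. For $\mathcal N=1$ it differs from the amplitude proposed by Siegel: it is the sum of that amplitude and the Virasoro-Shapiro amplitude.

We also show that none of these models is unitary. For $\mathcal N\ge2$, all but finitely many levels of the 4-point amplitude have ghosts. For $\mathcal N=1$, all 4-point partial waves are nonnegative in spacetime dimension $D\le10$, but the 5-point amplitude requires massless ghosts in every $D\ge3$.

# Contents

1. Worldvolume models
2. 4d superspace
3. Simple supersymmetry
4. Extended supersymmetry
5. Unitarity
6. Conclusions

A. Appendix

# 1 Worldvolume models

Brower and Goddard [1] generalized the Koba-Nielsen integral to a conformal integral over a $d$-dimensional worldvolume (see also [2]). Green and Thorn [3] found ghosts in its 6-point amplitude for $d>2$. (Here "ghost" always means a state of negative norm.) The 4-point partial waves were studied recently in [4], and the spectrum in [5]. Both papers raise the possibility that a supersymmetric version might do better.

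Siegel [6] constructed such a version, using logarithmic propagators in 4d $\mathcal N=1$ superspace. We use units $\alpha'=4$, and compare his 4-tachyon amplitude with the bosonic Virasoro-Shapiro amplitude:

$$A_S=\prod_{r=s,t,u}\frac{\Gamma(-r)}{\Gamma(2+r)},\qquad A_{VS}=\prod_{r=s,t,u}\frac{\Gamma(-1-r)}{\Gamma(2+r)},\qquad s+t+u=-4$$

His propagator has a parameter $\beta$, and is manifestly superconformal at $\beta=\frac12$. He computed $A_S$ at $\beta=0$ and argued that $\beta$ drops out. He left open unitarity, and in particular the consistency of the massless spin-4 particle.

We find the following.

1. The amplitude does depend on $\beta$: it is proportional to $A_S+4\beta^2A_{VS}$. The superconformal amplitude is thus $A_S+A_{VS}$, and has a tachyon pole.
2. For every $\mathcal N$, the superconformal amplitude is a ratio of $\Gamma$ functions times two explicit polynomials, eq. (11).
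3. For $\mathcal N\ge2$ it has ghosts in every $D\ge3$. For $\mathcal N=1$ its partial waves are nonnegative at all levels when $D\le10$.
4. The $\mathcal N=1$ model nevertheless has ghosts in every $D\ge3$. The obstruction appears at 5 points, and we compute it exactly, eq. (14).

Several ingredients come from elsewhere. Logarithmic chiral superfields with $\mathcal N=1,2$ were studied by Levy, Oz, and Raviv-Moshe [7]. Star integrals over *chiral* superspace appear there and in [8]; ours are over full superspace. Evaluating a triple integral as a trace is the method of Clerc, Kobayashi, Ørsted, and Pevzner [9], and the eigenspaces we use are those of the superprojectors [10]. The 5-point obstruction is a finite-momentum form of Weinberg's soft obstruction to massless higher spin [11].

# 2 4d superspace

## 2.1 Coordinates

The worldvolume is Euclidean. We write its bosonic coordinate as a matrix $x=x^0+i\vec x\cdot\vec\sigma$, so $\det x=x^2$. The fermionic coordinates are independent matrices $\theta$ ($2\times\mathcal N$) and $\bar\theta$ ($\mathcal N\times2$). Points $Z=(x,\theta,\bar\theta)$ form the supertranslation group:

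$$ZZ'=\big(x+x'+\tfrac12(\theta'\bar\theta-\theta\bar\theta'),\ \theta+\theta',\ \bar\theta+\bar\theta'\big)$$

The measure $dZ=d^4x\,d\theta$ is normalized by

$$\delta(\theta)\equiv\prod_{\alpha,I}\theta_{\alpha I}\bar\theta_{I\alpha},\qquad\int d\theta\,\delta(\theta)=1$$

With $z=x+\frac12\theta\bar\theta$ and $\bar z=x-\frac12\theta\bar\theta$, the chiral-antichiral interval is

$$\varsigma_{ij}=z_i-\bar z_j-\theta_i\bar\theta_j=\mathring\varsigma_{ij}+\tfrac12\theta_{ij}\bar\theta_{ij},\qquad\mathring\varsigma_{ij}=x_{ij}+\tfrac12(\theta_j\bar\theta_i-\theta_i\bar\theta_j)$$

Here $x_{ij}=x_i-x_j$, etc., and $Z_{ij}\equiv Z_j^{-1}Z_i=(\mathring\varsigma_{ij},\theta_{ij},\bar\theta_{ij})$.

## 2.2 Densities

The superconformal propagator is $\langle X(i)X(j)\rangle=-\ln(\det\varsigma_{ij}\det\varsigma_{ji})$. For $\mathcal N>2$ we take this as the definition of the Gaussian field $X$, without asking for a local action. Each pair of vertex operators $e^{ik\cdot X}$ then contributes a factor $f_{\nu_{ij}}(Z_{ij})$, where

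$$f_\nu(Z)=(\det z\,\det\bar z)^{-\nu},\qquad\nu_{ij}=-k_i\cdot k_j$$

Superconformal transformations act as [6, 12]

$$\det\varsigma_{ij}'=\frac{\det\varsigma_{ij}}{\Omega_i\bar\Omega_j},\qquad dZ'=(\Omega\bar\Omega)^{\mathcal N-2}dZ$$

for some local factors $\Omega,\bar\Omega$. Invariance therefore requires $\sum_{j\ne i}\nu_{ij}=2-\mathcal N$, which by momentum conservation is the mass shell

$$m^2=-k_i^2=\mathcal N-2$$

We use conformal boosts and S-supersymmetry to send $Z_N$ to infinity, and supertranslations to set $Z_1=0$. The remaining symmetries act linearly. Up to a constant, the $N$-point amplitude is then

$$A_N=\int\frac{dZ_2\cdots dZ_{N-1}}{\rm vol}\prod_{i<j<N}f_{\nu_{ij}}(Z_{ij})\tag{1}$$

where "vol" is the volume $\int d\rho/\rho$ of the dilatations $x\to\rho x$, $\theta\to\rho^{1/2}\theta$, $\bar\theta\to\rho^{1/2}\bar\theta$. For example, $\int d^4x/[{\rm vol}\,(x^2)^2]=2\pi^2$. Up to relabeling and an ordinary translation, this is the gauge of [6].

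At 4 points there are three exponents,

$$\nu_r=\tfrac12r+2-\mathcal N\quad(r=s,t,u),\qquad\sum_r\nu_r=2-\mathcal N$$

## 2.3 Integrals

After the $\theta$ integrations, (1) is a finite sum of integrals of polynomials times powers of the $x_{ij}^2$. These are defined by analytic continuation in the exponents, as in analytic regularization [13]. Poles come from regions where a subset of the points collides, and total derivatives integrate to zero.

For a spherical harmonic $Y_\ell$ we have Bochner's formula

$$\int d^4x\,e^{ip\cdot x}\frac{Y_\ell(\hat x)}{(x^2)^a}=i^\ell\pi^2\frac{\Gamma(2-a+\ell/2)}{\Gamma(a+\ell/2)}Y_\ell(\hat p)\,(p^2/4)^{a-2}\tag{2}$$

The coefficients at $a$ and $2-a$ multiply to $(-1)^\ell(2\pi)^4$, so Parseval's relation holds for integrals divided by vol.

Now let $g_1,g_2,g_3$ be finite sums of such homogeneous functions, with degrees adding to $-8$. Convolving two of them and applying Parseval's relation gives

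$$\int\frac{d^4x\,d^4y}{\rm vol}\,g_1(x)g_2(y)g_3(-x-y)=\int\frac{d^4p}{(2\pi)^4\,{\rm vol}}\,\hat g_1\hat g_2\hat g_3\tag{3}$$

For $g_i=(x^2)^{-a_i}$ this is the star-triangle integral

$$I(a_1,a_2,a_3)=2\pi^4\prod_i\frac{\Gamma(2-a_i)}{\Gamma(a_i)},\qquad\sum_ia_i=4\tag{4}$$

# 3 Simple supersymmetry

## 3.1 Gauges

For $\mathcal N=1$, the $\delta^4(\theta)$ of [6] is $\det(\frac12\theta\bar\theta)=\frac12\delta(\theta)$, and

$$\det z\,\det\bar z=[x^2+\tfrac14\delta(\theta)]^2$$

The propagators of [6] therefore give pair factors, with $a=2\nu_{ij}$,

$$[\mathring\varsigma_{ij}^2+\tfrac12\beta\,\delta(\theta_{ij})]^{-a}=(\mathring\varsigma_{ij}^2)^{-a}-\tfrac12\beta a\,\delta(\theta_{ij})(x_{ij}^2)^{-a-1}\tag{5}$$

At $\beta=\frac12$ this is $f_\nu$.

The argument for $\beta$ independence in section 4.5 of [6] assumes that, after gauge fixing, only one factor depends on the $\theta$'s. That holds at $\beta=0$ only. Setting $\theta_1=0$ removes the $\theta$'s from $\mathring\varsigma_{12}$ and $\mathring\varsigma_{13}$, but leaves $\delta(\theta_{12})=\delta(\theta_2)$ and $\delta(\theta_{13})=\delta(\theta_3)$. Their product saturates the $\theta$ integrals.

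## 3.2 4-point

Label the three exponents $a_1,a_2,a_3$, with $a_3$ for the pair 23. They equal $s+2,t+2,u+2$ in some order, and add to 2. We sort the terms by the number of $\delta$'s taken from (5).

1. *No $\delta$.* Only $\mathring\varsigma_{23}$ contains $\theta$'s. Writing it as a translation of $x_{23}$ makes the $\theta$ integral Gaussian, with result $\frac1{16}(\det\partial)^2$ acting on $(x_{23}^2)^{-a_3}$. Cayley's identity
$$\det\partial\,(\det x)^{-a}=a(a-1)(\det x)^{-a-1}\tag{6}$$
then gives
$$\tfrac1{16}a_3^2(a_3^2-1)\,I(a_1,a_2,a_3+2)=\tfrac18\pi^4A_S$$

2. *One $\delta$.* This sets two of $\theta_1=0,\theta_2,\theta_3$ equal, so all $\mathring\varsigma_{ij}=x_{ij}$. Only four of the eight fermionic coordinates remain in the integrand, and the integral vanishes.

3. *Two $\delta$'s.* Any pair integrates to 1. One such term is
$$\tfrac14\beta^2a_1a_2\,I(a_1+1,a_2+1,a_3)=\tfrac12\pi^4\beta^2(1-a_3)A_{VS}$$
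The three terms add with $\sum_i(1-a_i)=1$.

4. *Three $\delta$'s.* The product vanishes.

Altogether,

$$A_4=\tfrac18\pi^4(A_S+4\beta^2A_{VS})=\tfrac18\pi^4\big[4\beta^2-(1+s)(1+t)(1+u)\big]A_{VS}\tag{7}$$

At the superconformal value $\beta=\frac12$ there is a pole at $s=-1$, the mass of the external tachyon. So the analog of G-parity suggested in [6] is absent from the superconformal model.

# 4 Extended supersymmetry

## 4.1 Supertrace

For general $\mathcal N$ we replace the $\theta$ expansion with a Fourier transform on the supertranslation group.

Rotate the worldvolume momentum $p$ into the 0 direction, so that $e^{ip\cdot x}=e^{\kappa\,{\rm tr}\,x}$ with $\kappa=\frac i2|p|$. Introduce $2\mathcal N$ fermionic oscillators $b_{\alpha I}$, anticommuting with the $\theta$'s, and define

$$T_p(Z)=e^{\kappa\,{\rm tr}\,x}\exp\sum_{\alpha,I}\big(\theta_{\alpha I}b^\dagger_{\alpha I}+\kappa\,\bar\theta_{I\alpha}b_{\alpha I}\big)$$

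The commutator of two such exponents is $\kappa\,{\rm tr}(\theta'\bar\theta-\theta\bar\theta')$, so $T_p(Z)T_p(Z')=T_p(ZZ')$.

Label the occupation-number states by $\epsilon_{\alpha I}=+1$ (empty) or $-1$ (filled). Expanding the exponential for each oscillator gives

$$\langle\epsilon|T_p(Z)|\epsilon\rangle=e^{\kappa\,{\rm tr}\,x}\exp\Big(\tfrac12\kappa\sum_{\alpha,I}\epsilon_{\alpha I}\theta_{\alpha I}\bar\theta_{I\alpha}\Big)\tag{8}$$

Summing over states with the sign $(-1)^F$, we get ${\rm str}\,T_p(Z)=\kappa^{2\mathcal N}e^{ip\cdot x}\delta(\theta)$. Hence

$$\delta^4(x)\delta(\theta)=\int\frac{d^4p}{(2\pi)^4}\,\kappa^{-2\mathcal N}\,{\rm str}\,T_p(Z)$$

The three arguments in $A_4$ satisfy $Z_{21}Z_{32}Z_{13}=1$, and $f_\nu(Z^{-1})=f_\nu(Z)$. We integrate over all three independently and impose the constraint with this $\delta$ function. Equation (3) applies to each term of the $\theta$ expansion, and yields

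$$A_4=\int\frac{d^4p}{(2\pi)^4\,{\rm vol}}\,\kappa^{-2\mathcal N}\,{\rm str}\big(\hat f_{\nu_s}\hat f_{\nu_t}\hat f_{\nu_u}\big),\qquad\hat f_\nu=\int dZ\,f_\nu(Z)\,T_p(Z)\tag{9}$$

The order of the factors is immaterial, as we now see.

## 4.2 Multiplets

The operator $\hat f_\nu$ commutes with the little group SU(2) of $p$, and with the R-symmetry U($\mathcal N$). Under these the Fock space $\Lambda(\mathbf C^2\otimes\mathbf C^{\mathcal N})$ is multiplicity free [14]. It has one irreducible piece for each Young diagram with two rows, $\mathcal N\ge\lambda_1\ge\lambda_2\ge0$. The diagram gives the SU(2) representation, and its transpose gives the U($\mathcal N$) one. The highest-weight state has $b_{\alpha I}$ filled exactly for $I\le\lambda_\alpha$.

Set

$$M=\mathcal N+1,\qquad l_1=\lambda_1+1,\qquad l_2=\lambda_2\qquad(M\ge l_1>l_2\ge0)$$

The piece has statistics $(-1)^{\lambda_1+\lambda_2}$. By Weyl's formula its dimension is

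$$\frac{(l_1-l_2)^2}{M}\binom M{l_1}\binom M{l_2}$$

By Schur's lemma, $\hat f_\nu$ acts on it as a number. We compute this number in Appendix A:

$$\mu_\lambda(\nu)=(-1)^{\lambda_1-\lambda_2}\,h_{l_1}(\nu)h_{l_2}(\nu)\;\pi^2\frac{\Gamma(2-\mathcal N-2\nu)}{\Gamma(\mathcal N+2\nu)}\,(p^2/4)^{2\nu+\mathcal N-2}\tag{10}$$

Here, with $(a)_n=a(a+1)\cdots(a+n-1)$,

$$h_l(\nu)=\frac{(\nu-1)_l\,(\nu-1)_{M-l}}{\nu-1}$$

is a polynomial of degree $\mathcal N$.

## 4.3 4-point

In (9), the signs of the three eigenvalues cancel the statistics. The powers of $p$ combine with $\kappa^{-2\mathcal N}$ into $(-1)^{\mathcal N}16/(p^2)^2$. What remains is the sum

$$\frac1M\sum_{l_1>l_2}(l_1-l_2)^2\,w_{l_1}w_{l_2},\qquad w_l\equiv\binom Ml\prod_{r=s,t,u}h_l(\nu_r)$$

Write $l_1-l_2=(l_1-\frac M2)-(l_2-\frac M2)$ and expand the square. Since $w_l=w_{M-l}$, the cross term vanishes, and the sum factorizes. The result is

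$$\boxed{A_4=(-1)^{\mathcal N}\,2\pi^4\;UV\prod_{r=s,t,u}\frac{\Gamma(m^2-r)}{\Gamma(2-m^2+r)}}\tag{11}$$

$$U=\sum_{l=0}^Mw_l,\qquad V=\frac1M\sum_{l=0}^M\big(l-\tfrac M2\big)^2w_l,\qquad m^2=\mathcal N-2$$

For $\mathcal N=0$ we have $UV=1$, which gives the $d=4$ amplitude of [1].

For $\mathcal N=1$ we have $h_0=h_2=\nu$ and $h_1=\nu-1$. Using $\sum\nu_r=1$,

$$U=2\Big[\prod\nu_r+\prod(\nu_r-1)\Big]=-\tfrac12\Big[1+\prod(1-2\nu_r)\Big],\qquad V=\prod\nu_r$$

This reproduces (7) at $\beta=\frac12$, including the normalization, by an independent calculation.

For $\mathcal N=2$ the external scalars are massless. Now $h_0=h_3=\nu(\nu+1)$ and $h_1=h_2=\nu(\nu-1)$, so

$$A_4=-\frac{\pi^4}{128}(stu)^2\Big[3+\prod_r(1+r)\Big]\Big[3+\prod_r(1-r)\Big]\prod_r\frac{\Gamma(-r)}{\Gamma(2+r)}\tag{12}$$

This amplitude has no tachyon pole.

# 5 Unitarity

## 5.1 4-point

Call a polynomial in $\cos\vartheta$ *positive* if its expansion in the Gegenbauer polynomials for spacetime dimension $D$ has nonnegative coefficients. Products of positive polynomials are positive, and positivity in $D$ implies it in lower dimensions [15].

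**$\mathcal N\ge2$.** The residue of (11) at $s=m^2+n$, for $n\ge\mathcal N$, is a nonzero constant times

$$(t+3-\mathcal N)_{n-\mathcal N}\,(t+4-\mathcal N)_{n-\mathcal N}\;UV$$

This vanishes at $t=0$. For $\mathcal N=2$ that follows from (12). For $\mathcal N\ge3$ it follows from the first factor, once $n\ge2\mathcal N-2$.

The polynomial $UV$ is not identically zero. Indeed, at $\nu_s=1$ only $l=0$ and $l=M$ contribute, giving

$$U=2\,\mathcal N!\,(\nu_t)_{\mathcal N}(\nu_u)_{\mathcal N},\qquad V=\tfrac14MU$$

So $UV$ can vanish for all $t$ at only finitely many values of $s$.

Above threshold, $t=0$ means $\cos\vartheta=1$, where every Gegenbauer polynomial is strictly positive. A nonzero polynomial that vanishes there must have coefficients of both signs. Thus all but finitely many levels contain ghosts, for any $D\ge3$ and either overall sign of $A_4$.

**$\mathcal N=1$.** Near $s=n\ge-1$, eq. (7) becomes

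$$A_4\to\frac{\pi^4}{8\,(n+1)!^2}\,\frac{R_n}{n-s},\qquad R_n=4\beta^2B_n^2+(n+1)B_nF_n$$

$$B_n=(t+2)_{n+1},\qquad F_n=(t+1)_{n+3},\qquad\cos\vartheta=1+\frac{2t}{n+4}$$

As functions of $\cos\vartheta$, both factors are open-string residues:

- $B_n$ is that of the bosonic Veneziano amplitude at $s=n$. It is positive for $D\le26$ [16].
- $F_n$ is that of the superstring amplitude $\Gamma(-s)\Gamma(-t)/\Gamma(1-s-t)$ at $s=n+4$. It is positive for $D\le10$ [17].

So $R_n$ is positive at every level for $D\le10$, for any real $\beta$. This includes both $A_S$ and the superconformal amplitude.

Positivity of the superconformal amplitude fails for $D\ge15$. With $v=6\cos\vartheta$,

$$R_2=\tfrac1{256}(3v^8-68v^6+400v^4-704v^2)$$

In $D=15$ the angular averages obey $\langle v^{2j+2}\rangle/\langle v^{2j}\rangle=36(2j+1)/(14+2j)$, which is $\frac{27}4,10,\frac{63}5$ for $j=1,2,3$. The spin-0 coefficient is then $256\langle R_2\rangle=-\frac{85}2\langle v^2\rangle<0$.

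## 5.2 5-point

For $D\le10$ we therefore need more legs. From now on $\mathcal N=1$ and $\beta=\frac12$. The massless residue at 4 points is $R_0=(t+2)^4$, which contains spin 4. We examine the same pole in $A_5$, in the channel

$$P=k_1+k_2+k_3=-k_4-k_5$$

The mass shell gives

$$\nu_{12}+\nu_{13}+\nu_{23}=\tfrac12(3-P^2),\qquad\sum_{i=1}^3\nu_{i4}=\tfrac12P^2$$

On the pole $P^2=0$ we have $P\cdot k_4=0$, and we define

$$q_i\equiv k_i\cdot P=\nu_{jk}-\tfrac12\quad(\{i,j,k\}=\{1,2,3\}),\qquad q_1+q_2+q_3=0$$

Consider the deformation

$$k_4\to k_4+\tau P,\qquad k_5\to k_5-\tau P\tag{13}$$

It preserves all on-shell conditions, and changes the exponents in (1) only by $\nu_{i4}\to\nu_{i4}-\tau q_i$. We compute the leading $\tau$ dependence of the residue in three steps.

**1. Extract the pole.** Fix $|x_4|=1$. For generic values of the other invariants, the pole comes only from the collision of $Z_2$ and $Z_3$ with $Z_1=0$. Scale these points by $\rho$. Their measure gives $\rho^4\,d\rho/\rho$, and their mutual factors give $\rho^{2P^2-6}$. We are left with

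$$\int_0d\rho\,\rho^{2P^2-3}\,C(\rho),\qquad C=\exp\Big[-\sum_{i=1}^3\nu_{i4}\ln(\det\varsigma_{i4}\det\varsigma_{4i})\Big]$$

The pole is $1/(2P^2)$ times the coefficient of $\rho^2$ in $C$.

**2. Expand in $\tau$.** The logarithm is

$$\ln(\det z_4\det\bar z_4)+\rho^{1/2}\big[{\rm tr}(\bar z_4^{-1}\theta_i\bar\theta_4)-{\rm tr}(z_4^{-1}\theta_4\bar\theta_i)\big]+O(\rho)$$

The first term drops out on the pole, since $\sum_i\nu_{i4}=0$. Each power of $\tau$ then costs at least $\rho^{1/2}$, so the residue is a polynomial in $\tau$ of degree at most 4.

Define $\chi=\sum_iq_i\theta_i$ and $\bar\chi=\sum_iq_i\bar\theta_i$. The coefficient of $\tau^4\rho^2$ in $C$ is

$$\frac1{4!}\big[{\rm tr}(\bar z_4^{-1}\chi\bar\theta_4)-{\rm tr}(z_4^{-1}\theta_4\bar\chi)\big]^4=\frac{\delta(\chi)\,\delta(\theta_4)}{(x_4^2)^2}$$

The integral over $Z_4$ gives $2\pi^2$. Thus

$$A_5\to\frac{\pi^2}{P^2}\big[J\tau^4+O(\tau^3)\big],\qquad J=\int\frac{dZ_2\,dZ_3}{\rm vol}\,\delta(\chi)\prod_{i<j\le3}f_{\nu_{ij}}(Z_{ij})$$

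(As a check, the same steps applied to $A_4$ give $\frac18\pi^4t^4/(-s)$ for the leading term of its massless pole, in agreement with $R_0$.)

**3. Evaluate $J$.** Substitute $\theta_2=q_3\eta+\chi/q_2$ and $\theta_3=-q_2\eta$, and likewise for the $\bar\theta$'s. The Jacobian is 1.

On the support of $\delta(\chi)$, all the $\theta_i$ are multiples of $\eta$. Then $\mathring\varsigma_{jk}=x_{jk}$ and $\delta(\theta_{jk})=q_i^4\,\delta(\eta)$. The $\eta$ integral picks the $\delta$ term of (5) from exactly one factor. With $a_i=2\nu_{jk}=1+2q_i$,

$$J=-\tfrac14a_1q_1^4\,I(a_1+1,a_2,a_3)+{\rm cyclic}=\frac{\pi^4}4\,(q_1^3+q_2^3+q_3^3)\prod_i\frac{\Gamma(1-2q_i)}{\Gamma(1+2q_i)}$$

Since $\sum q_i=0$, we have $\sum q_i^3=3q_1q_2q_3$. Therefore

$$\boxed{\lim_{P^2\to0}P^2A_5=\frac{3\pi^6}4\,\tau^4\prod_{i=1}^3q_i\,\frac{\Gamma(1-2q_i)}{\Gamma(1+2q_i)}+O(\tau^3)}\tag{14}$$

For small $q_i$ the coefficient is proportional to $\sum q_i^3$. This is the sum that Weinberg's soft theorem [11] requires to vanish for spin 4.

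## 5.3 Ghosts

We first check that (14) applies to real momenta in any $D\ge3$. Choose null vectors $P,\tilde P$ with $P\cdot\tilde P=1$, and a unit vector $e$ orthogonal to both. Set

$$k_{4,5}=-\tfrac12P\pm e,\qquad k_i=q_i\tilde P+\frac{1-c_i^2}{2q_i}\,P+c_ie,\qquad(c_1,c_2,c_3)=(c,-c,0)$$

All five momenta are on shell. Momentum is conserved if

$$c^2=1+(2q_3-1)\,\frac{q_1q_2}{q_3^2}$$

For $0<q_1,q_2<\frac18$ this is positive, and the coefficient in (14) is finite and nonzero.

The deformation (13) is $e\to e+\tau P$. This is a null rotation in the little group of $P$, applied to particles 4 and 5 only.

Now suppose that the massless states had positive norm. The states of momentum $P$ would form a Hilbert space, on which the little group acts unitarily. Factorization would express the residue as an inner product

$$\langle123|\,\mathcal U(\tau)\,|45\rangle$$

Here the two vectors are the couplings to the two sides, and $\mathcal U(\tau)$ represents the null rotation. By the Cauchy-Schwarz inequality, the residue would be bounded as $\tau\to\infty$. By (14), it grows as $\tau^4$.

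So the massless level of the $\mathcal N=1$ model contains ghosts in every $D\ge3$. The argument makes no assumption about the spins or multiplicities of the states at that level.

# 6 Conclusions

The superconformal amplitudes (1) have the closed form (11) at 4 points, and they have ghosts for every $\mathcal N\ge1$. Worldvolume supersymmetry of this kind therefore does not cure the 4d Brower-Goddard model. For $\mathcal N=1$ and $D\le10$ the failure cannot be seen in any 4-point partial wave.

We have not determined whether the $\mathcal N=1$ partial waves stay nonnegative for $11\le D\le14$. The 5-point result does not depend on the answer.

Our results concern exponential vertex operators integrated over ordinary superspace. They do not cover models with R-symmetry coordinates, or with Gauss-law constraints on the external states, both of which are mentioned in [6]. Any such modification that keeps a massless spin-4 pole would have to cancel the term (14).

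# A Appendix

Here we derive (10), by taking the expectation value of $\hat f_\nu$ in the highest-weight state.

Let $\partial_{\alpha\beta}=\partial/\partial z_{\alpha\beta}$ and $\bar\partial_{\alpha\beta}=\partial/\partial\bar z_{\alpha\beta}$, treating $z$ and $\bar z$ as independent. Then

$$f_\nu=\exp\Big[\tfrac12\sum\theta_{\alpha I}\bar\theta_{I\beta}(\partial-\bar\partial)_{\alpha\beta}\Big](\det z)^{-\nu}(\det\bar z)^{-\nu}\Big|_{z=\bar z=x}$$

We multiply by (8) and integrate over $x$. Integration by parts against $e^{\kappa\,{\rm tr}\,x}$ allows the replacement

$$\kappa\,\delta_{\alpha\beta}\to-(\partial+\bar\partial)_{\alpha\beta}$$

For each $I$, the $\theta$ integral is now Gaussian. It gives the determinant of the $2\times2$ matrix

$$\tfrac12\big[\partial-\bar\partial-\epsilon_{\alpha I}(\partial+\bar\partial)\big]_{\alpha\beta}$$

Row $\alpha$ of this matrix is that of $\partial$ if the oscillator is filled, and that of $-\bar\partial$ if it is empty.

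In the highest-weight state, $\lambda_2$ values of $I$ have both oscillators filled, and $\mathcal N-\lambda_1$ have both empty. The other $j=\lambda_1-\lambda_2$ have only the first filled. The $\theta$ integrals thus produce the operator

$$(-\nabla)^j\,(\det\partial)^{\lambda_2}\,(\det\bar\partial)^{\mathcal N-\lambda_1},\qquad\nabla=\partial_{11}\bar\partial_{22}-\partial_{12}\bar\partial_{21}$$

The determinants are evaluated by iterating (6):

$$(\det\partial)^n(\det z)^{-\nu}=(\nu)_n(\nu-1)_n(\det z)^{-\nu-n}$$

For $\nabla$ we have

$$\nabla^j\,(\det z)^{-a}(\det\bar z)^{-a'}=(a)_j(a')_j\,(z_{22}\bar z_{11}-z_{21}\bar z_{12})^j\,(\det z)^{-a-j}(\det\bar z)^{-a'-j}$$

This follows by induction on $j$. The operator $\nabla$ differentiates only the first row of $z$ and the second row of $\bar z$, and neither occurs in the polynomial factor. At $z=\bar z=x$ that factor is $(x^2)^j$.

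Taking $a=\nu+\lambda_2$ and $a'=\nu+\mathcal N-\lambda_1$, we obtain

$$\mu_\lambda(\nu)=(-1)^j\,\big[(\nu)_{\lambda_1}(\nu-1)_{\mathcal N-\lambda_1}\big]\big[(\nu-1)_{\lambda_2}(\nu)_{\mathcal N-\lambda_2}\big]\int d^4x\,\frac{e^{ip\cdot x}}{(x^2)^{2\nu+\mathcal N}}$$

The two brackets are $h_{l_1}(\nu)$ and $h_{l_2}(\nu)$. The integral is (2) with $\ell=0$. This proves (10).

# References

[1] R. C. Brower and P. Goddard, Lett. Nuovo Cim. 1 (1971) 1075.

[2] M. Natsuume, hep-th/9302131.

[3] M. B. Green and C. B. Thorn, Nucl. Phys. B367 (1991) 462.

[4] N. E. J. Bjerrum-Bohr and C. B. Jepsen, arXiv:2406.10176.

[5] C. B. Jepsen, arXiv:2612.50516.

[6] W. Siegel, "S-matrices from 4d worldvolume," arXiv:2012.12938.

[7] T. Levy, Y. Oz, and A. Raviv-Moshe, arXiv:1810.02746 and arXiv:1907.08961.

[8] F. A. Dolan and H. Osborn, hep-th/0006098; M. Kade and M. Staudacher, arXiv:2408.05805.

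[9] J.-L. Clerc, T. Kobayashi, B. Ørsted, and M. Pevzner, arXiv:0906.2874.

[10] W. Siegel and S. J. Gates, Jr., Nucl. Phys. B189 (1981) 295.

[11] S. Weinberg, Phys. Rev. 135 (1964) B1049.

[12] J.-H. Park, hep-th/9903230.

[13] E. R. Speer, J. Math. Phys. 9 (1968) 1404.

[14] R. Howe, Trans. Amer. Math. Soc. 313 (1989) 539.

[15] I. J. Schoenberg, Duke Math. J. 9 (1942) 96.

[16] Q. Chen and Y. Yin, arXiv:2608.25183. For the range $D\le10$ used here, see also N. Arkani-Hamed, L. Eberhardt, Y.-t. Huang, and S. Mizera, arXiv:2201.11575.

[17] G. Mansfield, arXiv:2502.20372.
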